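# A Reflectionless Discrete Perfectly Matched Layer for the Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfectly matched layers (PMLs) are derived for linear equations, and they lose their matching when the exterior medium is nonlinear. This paper constructs a PML for the one-dimensional cubic Schrödinger equation, focusing or defocusing, in the Ablowitz–Ladik discretization. The layer reflects nothing at any amplitude, solitons included. It is obtained by applying Discrete Complex Analysis to a linear lattice hidden in the Lax pair. The truncated layer is a system of ordinary differential equations with a compact stencil, and it is proved to converge. For $H^1$ data, a fixed time interval and grid size $h$, accuracy $\varepsilon$ requires $O(\log\frac1h\log\frac1{h\varepsilon})$ layer sites.

## 1. Introduction

A perfectly matched layer [5] lets a simulation on a bounded domain behave as though the domain had no boundary. The equation is modified in an outer region so that waves enter it freely and die out there. The derivation relies on the equation being linear in that region. This fails for the cubic Schrödinger equation, where a soliton carries its nonlinearity across the boundary. Finding a boundary treatment that is local and yet converges for such waves is a long-standing problem (Sec. 1.2).

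Chern [8] showed that a layer can be matched exactly to a linear lattice equation, by continuing the lattice solution into a complex lattice with the discrete Cauchy–Riemann equation. This paper takes that idea to a nonlinear equation. The field itself cannot be continued, because $|q|^2q$ is not holomorphic. We continue the Taylor coefficients of its Jost solution instead. They obey a *linear* lattice equation whose coefficients depend on time, through two boundary values of the field, but not on position. That is enough for Chern's construction to apply.

A layer of finite thickness leaves a residual wave, which feeds back into the coefficients of the layer. Most of the analysis goes into controlling this feedback uniformly in the grid size.

### 1.1. Main Results

#### 1.1.1. Setup

Consider
$$i\psi_s+\psi_{xx}=2\kappa|\psi|^2\psi,\tag{1}$$
with $\kappa=1$ (defocusing) or $\kappa=-1$ (focusing). With $q_n(t)$ approximating $he^{2it}\psi(h^2t,nh)$, the Ablowitz–Ladik scheme [1] reads
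$$\dot q_n=i(1-\kappa|q_n|^2)(q_{n+1}+q_{n-1}).\tag{2}$$
A physical time $s_0$ corresponds to the lattice time $T=s_0/h^2$. During that time, lattice waves can travel out and back across about $T$ sites.

The physical domain is $\{n\le0\}$, and the equation there need not be integrable. An *exterior solution* is a bounded solution of (2) for $n\ge1$ on a compact time interval $I=[0,T']$, with $q_n(0)=0$ for $n\ge1$ and with $q_0$ continuous. We call $u=q_0$ its *input* and $v=q_1$ its *output*. A boundary treatment has to produce $v$ from $u$.

Throughout, $e_1,e_2$ is the standard basis of $\mathbb C^2$. Unless stated otherwise, $C$ denotes absolute constants.

#### 1.1.2. The Nonlinear PML Equations

Define
$$V_-=i\begin{pmatrix}1&-v\\0&0\end{pmatrix},\quad
V_0=i\begin{pmatrix}-\kappa u\bar v&u\\-\kappa\bar u&\kappa\bar uv\end{pmatrix},\quad
V_+=i\begin{pmatrix}1&0\\\kappa\bar v&0\end{pmatrix}.\tag{3}$$
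The layer has parameters $\beta_j\in\mathbb C$ with $|\beta_j|<1$, unknowns $U_j\in\mathbb C^2$, and auxiliary variables $P_j,M_j\in\mathbb C^2$, for $j\ge0$. Its *output* $\tilde v$ is the first component of $U_0$. A tilde on a matrix means that $v$ is replaced by $\tilde v$. The equations are
$$\dot U_j=\tilde V_-P_j+\tilde V_0U_j+\tilde V_+M_j,\qquad U_j(0)=\Big(\prod_{l<j}(-\beta_l)\Big)e_2,\tag{4a}$$
$$P_j+\beta_jP_{j+1}=U_{j+1}+\beta_jU_j,\tag{4b}$$
$$M_{j+1}+\beta_jM_j=U_j+\beta_jU_{j+1},\qquad M_0=0.\tag{4c}$$
The layer *truncated at $N$* keeps (4a) for $j\le N$, keeps (4b) and (4c) for $j<N$, and sets $P_N=0$. Two bidiagonal sweeps then evaluate the right side of (4a) in $O(N)$ operations.

**Theorem 1.1 (Reflectionless property).** *Let $\sup_j|\beta_j|<1$, and let $q$ be any exterior solution. With the same input, the untruncated equations (4) have exactly one solution with $U\in C^1(I;\ell^\infty)$ and $P$ bounded. Its output is $\tilde v=v$.*

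There is no restriction on the amplitude, on the wavelength, or on how $\beta_j$ varies with $j$.

#### 1.1.3. Decay Rate and Stability

Fix $T\ge4$ and let $J=\lceil\log_4T\rceil$. From now on we use the graded profile
$$\beta_j=\frac{w_j-1}{w_j+1},\qquad w_j=2^{k_j}e^{i\pi/4},\tag{5}$$
where $k_j$ runs periodically through $-J,\dots,J$. We truncate after $R$ periods, at $N=(2J+1)R$.

The strength of the nonlinearity at the interface is measured by the *load*
$$\Lambda[u,v]=\int_I\ell\,dt,\qquad \ell=|u|^2+|v|^2+\chi|\dot v-2iu|,\qquad\chi=\frac{1+\kappa}2.\tag{6}$$
The last term occurs only in the defocusing case. In the variables of (1), $\Lambda$ is a lattice version of $2\int(|\psi|^2+\chi|\psi_x|)\,ds$ at the boundary point.

**Theorem 1.2 (Decay).** *Let $q$ be an exterior solution on $I\subset[0,T]$ with $|u|,|v|\le\frac12$ and load $\Lambda$. Then the untruncated layer satisfies*
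$$|U_j(t)|\le Ce^{C\Lambda}(3/4)^{\lfloor j/(2J+1)\rfloor}.$$

**Theorem 1.3 (Stability).** *On an interval of any length, every solution of the truncated layer with $|u|,|\tilde v|\le\frac12$ satisfies $|U_j(t)|\le Ce^{C\Lambda[u,\tilde v]}$ for all $j\le N$.*

#### 1.1.4. Residual Waves

**Theorem 1.4 (Accuracy of the truncated layer).** *There is an absolute constant $C$ with the following property. Let $q$ be as in Theorem 1.2, with $\sum_{n\ge1}|q_n|^2\le\mu$ on $I$. Suppose that*
$$E:=T^4\exp\!\big(Ce^{C\Lambda}(1+\mu^2T)\big)\,(3/4)^R\le1.\tag{7}$$
*Then the truncated layer with input $u$ has a solution on all of $I$, and $|\tilde v-v|\le E$.*

Next we couple the layer to a simulation. Let $\Omega=\{-n_0,\dots,0\}$ with $n_0\ge1$, and consider on $\mathbb Z$ the equation
$$\dot q_n=i(1-\kappa|q_n|^2)(q_{n+1}+q_{n-1})+G_n(t,q_n).\tag{8}$$
Here $q(0)$ and $G$ vanish outside $\Omega$, and each $G_n$ is continuous and locally Lipschitz in $q_n$. The term $G$ may contain potentials, sources and further nonlinearities.

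The *truncated problem*, with solution $\tilde q$, keeps (8) on $\Omega$. It replaces $q_1$ by the output of a truncated layer with input $\tilde q_0$, and it treats the left end by the mirror construction.

**Theorem 1.5 (Convergence).** *Let $q$ solve (8) on $[0,T]$ with $|q_n|\le a\le\frac14$, with $\sum_n|q_n|^2\le\mu$, and with load at most $\Lambda$ at both ends. Let each $G_n(t,\cdot)$ have Lipschitz constant at most $a^2$ on the disc of radius $2a$. If $0<\varepsilon\le\min(a,1/T)$ and*
$$R\ge C\big(e^{C\Lambda}(1+\mu^2T)+a^2T+\log(T/\varepsilon)\big),$$
*then $\tilde q$ exists on $[0,T]$ and $\|\tilde q(t)-q(t)\|_{\ell^2(\Omega)}\le\varepsilon$.*

The quantities $\Lambda$, $\mu^2T$ and $a^2T$ stay bounded as the grid is refined. This gives an unconditional statement for data of finite energy.

**Corollary 1.6.** *Let $\psi_0\in H^1(\mathbb R)$ have compact support, and let $s_0>0$. There are $h_0,C_0>0$, depending only on $\|\psi_0\|_{H^1}$ and $s_0$, such that the following holds for $h\le h_0$ and $0<\varepsilon<1$. Take $G=0$, $q_n(0)=h\psi_0(nh)$ supported in $\Omega$, and $T=s_0/h^2$. Then layers with*
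$$N\le C_0\log\frac1h\,\log\frac1{h\varepsilon}$$
*achieve $h^{-1}|\tilde q_n(t)-q_n(t)|\le\varepsilon$ for all $n\in\Omega$ and $t\le T$.*

No buffer is needed between the support of the data and the layer.

#### 1.1.5. Summary of Main Results

The layer (4) is exactly matched to the nonlinear lattice (2), and its unknowns decay geometrically. After truncation, $O(\log^2\frac1h)$ sites reproduce the nonlinear exterior to within any fixed power of $h$. The exterior that they replace has on the order of $h^{-2}$ sites.

### 1.2. Related Work

Boundary treatments for Schrödinger equations are surveyed in [2]. For the linear equation, the exact boundary condition is a convolution in time. Lubich and Schädle [19], Arnold, Ehrhardt and Sofronov [4], and Jiang and Greengard [17] made it efficient by compressing its history into a short list of exponentials. The memory needed is polylogarithmic in the resolution and the tolerance. Corollary 1.6 reaches this complexity for the nonlinear equation.

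For the cubic equation, Boutet de Monvel, Fokas and Shepelsky [7] characterized the Dirichlet-to-Neumann map through the time part of the Lax pair. Zheng [25] turned this into an exact boundary condition. Fokas and Lenells [12] gave a form in the spectral variable, and Xia and Fokas [24] treated the Ablowitz–Ladik system. These are the closest earlier works, and the idea of describing the exterior by that linear system is theirs. The resulting conditions are not local. In [25] they require a Goursat problem in two time variables, whose size grows with the number of time steps.

Local conditions for nonlinear equations were derived by Antoine, Besse and Descombes [3] and by Szeftel [23], by truncating symbolic expansions at a fixed order. Layers were proposed by Farrell and Leonhardt [11] and by Zheng [26]. These use the stretching of the linear theory and are matched only approximately. The phase space filter of Soffer and Stucchio [22] comes with error bounds, but it assumes that the waves being removed are close to linear. To my knowledge, no earlier layer is exactly matched to a nonlinear Schrödinger equation. I also know of no local condition that was proved to converge to the nonlinear exterior at a fixed boundary.

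Complex coordinate stretching is due to Chew and Weedon [9]. Its exact discrete version is due to Chern [8], and was extended to wider linear stencils by Hojas, Pérez-Arancibia and Sánchez [16]. Several other tools used below also come from the linear theory:

- Recursions like (4b) and (4c) appear in Guddati and Lim [13] and in Hagstrom and Warburton [14].
- The geometric grading (5) goes back to Newman [21].
- Galerkin methods in Hardy spaces were introduced for exterior problems by Hohage and Nannen [15].

## 2. Preliminaries

We recall the Lax pair of (2) and the notion of discrete holomorphicity.

### 2.1. The Lax Pair

For $z\ne0$, put $\omega=z+z^{-1}$ and
$$L_n=\begin{pmatrix}z&q_n\\\kappa z\bar q_n&1\end{pmatrix},\qquad
V(u,v)=z^{-1}V_-+V_0+zV_+=i\begin{pmatrix}\omega-\kappa u\bar v&u-v/z\\-\kappa(\bar u-z\bar v)&\kappa\bar uv\end{pmatrix}.$$
This is the Ablowitz–Ladik pair [1], in a gauge adapted to the Schur algorithm (compare [20]). Let $f_n$ be the right side of (2). Multiplying out gives
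$$V(q_{n-1},q_n)L_n-L_nV(q_n,q_{n+1})=\begin{pmatrix}0&f_n\\\kappa z\bar f_n&0\end{pmatrix}.\tag{9}$$
Thus (2) says that the left side of (9) equals $\dot L_n$.

### 2.2. Discrete Complex Analysis

Consider the parallelogram lattice with vertices $Z_{n,j}=n+\sum_{l<j}w_l$, for $n\in\mathbb Z$ and $j\ge0$, where $w_l=(1+\beta_l)/(1-\beta_l)$. A function $F$ on it is *discretely holomorphic* if its two diagonal difference quotients agree on every face [10, 6]. The diagonals of a face are $w_j+1$ and $w_j-1$, so the condition is
$$F_{n,j+1}-F_{n+1,j}=\beta_j(F_{n+1,j+1}-F_{n,j}).\tag{10}$$
In [8], the edges $w_j$ depend on the frequency. Ours cannot, because the equation to be stretched has time-dependent coefficients.

Define
$$b_j(z)=\prod_{l<j}\frac{z-\beta_l}{1-\beta_lz},\qquad
F_{n,j}[\Phi]=\frac1{2\pi i}\oint_{|z|=1}\frac{\Phi(z)}{b_j(z)}\,\frac{dz}{z^{n+1}}.\tag{11}$$
The identity $(1-\beta_j/z)/b_{j+1}=(1/z-\beta_j)/b_j$ shows that $F[\Phi]$ satisfies (10). So $F[\Phi]$ is a discrete analytic continuation of its row $j=0$, which is the sequence of Laurent coefficients of $\Phi$. Multiplication by $z$ shifts every row, and hence
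$$F_{n,j}[V\Phi]=V_-F_{n+1,j}[\Phi]+V_0F_{n,j}[\Phi]+V_+F_{n-1,j}[\Phi].\tag{12}$$

## 3. Derivation of the Nonlinear PML Equations

We first replace the exterior by a linear lattice. We then continue that lattice into the complex domain and restrict it to a path.

### 3.1. A Linear Lattice for the Nonlinear Exterior

**Lemma 3.1.** *Let $q$ be an exterior solution. The limits $\Psi^{(n)}=\lim_{m\to\infty}L_n\cdots L_me_2$ are entire functions of $z$, and $\Psi^{(n)}\to e_2$ as $n\to\infty$. The Jost solution $\Psi=\Psi^{(1)}$ satisfies*
$$\dot\Psi=V(u,v)\Psi\quad(z\ne0),\qquad\Psi|_{t=0}=e_2,\qquad\Psi|_{z=0}=(v,1)^{\mathsf T}.\tag{13}$$

*Proof.* Let $y_n(t)=\sup_{m\ge n}|q_m(t)|$. Since $q$ is bounded, (2) gives $y_n(t)\le c\int_0^ty_{n-1}$ for $n\ge1$, with $c$ depending on $q$. Hence $y_n(t)=O((ct)^n/n!)$.

Consecutive products differ by $q_{m+1}L_n\cdots L_me_1$. The norm of $L_n\cdots L_m$ grows at most exponentially in $m$, locally uniformly in $z$. This proves the first two claims.

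By (9),
$$\frac d{dt}(L_1\cdots L_me_2)=V(u,v)L_1\cdots L_me_2-L_1\cdots L_mV(q_m,q_{m+1})e_2.$$
For $z\neq0$, the last term tends to zero uniformly on $I$, which gives the differential equation. The values at $t=0$ and at $z=0$ are read off from $L_n$. ∎

Extend the Taylor coefficients $\Psi_n$ by zero to $n<0$. Then (13) becomes
$$\dot\Psi_n=V_-\Psi_{n+1}+V_0\Psi_n+V_+\Psi_{n-1},\qquad n\in\mathbb Z.$$
The coefficients of this equation do not depend on $n$.

### 3.2. Discrete Complex Coordinate Stretching

By (12), every row of $F[\Psi]$ obeys the same lattice equation. We restrict to the vertical path $n=0$ and name the values on it and beside it:
$$U_j=F_{0,j}[\Psi],\qquad P_j=F_{1,j}[\Psi],\qquad M_j=F_{-1,j}[\Psi].\tag{14}$$

*Proof of Theorem 1.1.* By (13), $U_0=(v,1)^{\mathsf T}$, and (12) gives the differential equation in (4a). The initial value is $F_{0,j}[e_2]=e_2/b_j(\infty)$, as required. Equations (4b) and (4c) are (10) at $n=0$ and at $n=-1$. Also $M_0=0$, since $\Psi$ is entire.

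Let $\beta_*=\sup|\beta_j|$. On the circle $|z|=(1+\beta_*)/(1-\beta_*)$ we have $|1/b_j|\le1$. Moving the contour in (11) there shows that $U\in C^1(I;\ell^\infty)$ and that $P$ is bounded. So (14) is a solution, and its output is $v$.

Since $\beta_*<1$, Neumann series express $M$ and the unique bounded $P$ as bounded linear functions of $U\in\ell^\infty$. Thus (4a) is a locally Lipschitz differential equation in $\ell^\infty$, and its solution is unique. ∎

### 3.3. The Truncated Layer

Let $\mathcal K$ be the space of functions $p(z)/\prod_{l<N}(1-\beta_lz)$, where $p$ is a $\mathbb C^2$-valued polynomial of degree at most $N$. It contains the constants. For $\Phi\in\mathcal K$, the function $\Phi/b_N$ is holomorphic away from the points $\beta_l$, including at $\infty$.

**Lemma 3.2.** *A solution of the truncated layer determines a unique $\Phi(t)\in\mathcal K$ with $U_j=F_{0,j}[\Phi]$ for $j\le N$. It satisfies $\Phi|_{t=0}=e_2$, $\Phi|_{z=0}=(\tilde v,1)^{\mathsf T}$ and $U_N=(\Phi/b_N)(\infty)$. Moreover,*
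$$\dot\Phi=\tilde V\Phi-z\,b_N(z)\,\tilde V_+U_N.\tag{15}$$

*Proof.* Suppose that $\Phi\in\mathcal K$ and $F_{0,j}[\Phi]=0$ for all $j\le N$. The case $j=0$ says that $z$ divides $\Phi$. If $\Phi=zb_j\Phi_j$ with $\Phi_j$ holomorphic on the closed unit disc, then $F_{0,j+1}[\Phi]=(1-\beta_j^2)\Phi_j(\beta_j)$. By induction, $zb_N$ divides $\Phi$. The numerator $p$ then has $N+1$ zeros, so $\Phi=0$. Counting dimensions gives the existence and uniqueness of $\Phi(t)$, and $\Phi|_{t=0}=e_2$.

Expanding at $\infty$ gives $F_{0,N}[\Phi]=(\Phi/b_N)(\infty)$ and $F_{1,N}[\Phi]=0$. Also $F_{-1,0}[\Phi]=0$. The recursions (4b) and (4c) therefore give $P_j=F_{1,j}[\Phi]$ and $M_j=F_{-1,j}[\Phi]$.

The second component $B_0$ of $U_0=\Phi|_{z=0}$ obeys $\dot B_0=i\kappa\bar u\tilde v(B_0-1)$ with $B_0(0)=1$. Hence $B_0\equiv1$ and $\tilde V_-U_0=0$. So the right side of (15) has no pole at $0$. After division by $b_N$ it is bounded at $\infty$, and hence it lies in $\mathcal K$.

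Finally, $F_{0,j}[zb_N]=0$ for $j\le N$. By (12) and (4a), the two sides of (15) have the same values $F_{0,j}$, so they are equal. ∎

### 3.4. The Stretching Contours

Write $z=\tanh(\xi/2)$ with $\xi=x+iy$, where $y$ is taken modulo $2\pi$. Then $\omega=2\coth\xi$, and
$$\sigma:=|z-z^{-1}|=\frac2{|\sinh\xi|},\qquad\gamma:=\operatorname{Im}\omega=-\tfrac14\sigma^2\sin2y.\tag{16}$$
The point $\beta_l$ corresponds to $\xi_l=k_l\log2+i\pi/4$, and the $l$-th factor of $b_j$ equals $\tanh\frac{\xi-\xi_l}2$.

We use three closed curves. Each lies in $\frac16\le|z|\le6$ and surrounds $0$ and all the $\beta_l$. Their lengths are bounded by an absolute constant.

- $\Gamma$ is the circle $|z-i|=\sqrt2$. It consists of the lines $y=-\frac\pi4$ and $y=\frac{3\pi}4$, together with $z=\pm1$. On it, $\gamma=\sigma^2/4$ and $|b_j|=1$. The poles $1/\beta_l$ lie outside it.
- $\Gamma'$ is the boundary of the lens $-\frac{3\pi}8<y<\frac{7\pi}8$. On it, $\gamma\ge\sigma^2/8$.
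- $\Sigma$ is the boundary of the rectangle $|x|\le J\log2$, $\frac{7\pi}8\le y\le\frac{13\pi}8$, which contains $z=\infty$. Its horizontal sides lie in $\Gamma'$. On its vertical sides, $\sigma^2\le C/T$.

On $\Sigma$, the $l$-th factor of $1/b_j$ has squared modulus
$$\frac{\cosh x'-\cos y'}{\cosh x'+\cos y'},\qquad x'=x-k_l\log2,\quad y'=y-\tfrac{5\pi}4\in\big[-\tfrac{3\pi}8,\tfrac{3\pi}8\big].$$
This is always at most $1$. In each period of (5), some $l$ has $|x'|\le\frac12\log2$, and then it is less than $\frac12$. Consequently,
$$|1/b_j|\le(3/4)^{\lfloor j/(2J+1)\rfloor}\quad\text{on }\Sigma.\tag{17}$$

Where $\gamma\ge\sigma^2/8$, the damping absorbs the terms of $V$ that are linear in the field. The next lemma makes this precise.

**Lemma 3.3.** *Let $u$ be continuous and $v$ be $C^1$, with $|u|,|v|\le\frac12$. Put $S=\begin{pmatrix}1&-\chi v\\-\chi\bar v&1\end{pmatrix}$, so that $\frac12\le S\le\frac32$. For $\frac16\le|z|\le6$,*
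$$\dot S+SV+V^*S\le C(\ell+\sigma^2)S.\tag{18}$$
*The term $\sigma^2$ can be omitted when $\gamma\ge\sigma^2/8$.*

*Proof.* See Appendix A. ∎

By Gronwall's inequality, the propagator of $\dot Y=VY$ forward in time on $I\subset[0,T]$ is bounded by
$$K=Ce^{C\Lambda}\quad\text{on }\Gamma\cup\Gamma'\cup\Sigma.\tag{19}$$
The same holds for $\tilde V$ if $|\tilde v-v|\le1/T$. Indeed, with the same $S$, replacing $V$ by $\tilde V$ adds only $(C/T)S$ to the right side of (18).

*Proof of Theorem 1.2.* Move the contour defining $U_j=F_{0,j}[\Psi]$ to $\Sigma$, and use (17) and (19). ∎

The truncation term in (15) does no work in a suitable inner product. Let $\nu$ be the harmonic measure of the exterior of $\Gamma$ at the point $-i$. It is comparable to arc length. On $\Gamma$ we have $\bar z=(1-iz)/(z-i)$, and this function is holomorphic outside $\Gamma$ and vanishes at $-i$. Hence
$$\int_\Gamma\bar z\,D\,d\nu=0\tag{20}$$
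for every $D$ that is holomorphic on and outside $\Gamma$, including at $\infty$.

*Proof of Theorem 1.3.* By (15), the function $Q=\Phi/b_N$ satisfies
$$\dot Q=\tilde VQ-z\tilde V_+Q(\infty).\tag{21}$$
Form $S$ and $\ell$ with $\tilde v$, and let $\mathcal E=\int_\Gamma Q^*SQ\,d\nu$. The vector $S\tilde V_+Q(\infty)$ does not depend on $z$. So by (20), the last term of (21) does not contribute to $\dot{\mathcal E}$.

Lemma 3.3 then gives $\dot{\mathcal E}\le C\ell\mathcal E$, and $\mathcal E(0)=1$. Moving the contour in (11) to $\Gamma$, where $|b_j|=1$, gives $|U_j|\le C\mathcal E^{1/2}$. ∎

Theorem 1.4 is proved in Appendix B. Theorem 1.5 and Corollary 1.6 are proved in Appendix C.

## 4. Conclusion

Discrete complex stretching asks little of an equation: it must be linear, and it must commute with the shift. The exterior of the Ablowitz–Ladik lattice has both properties once it is written in terms of its Jost solution. This yields a layer that is exactly matched to a nonlinear equation and that converges with polylogarithmic thickness.

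The results have limits. They concern one space dimension, an integrable exterior and continuous time. The error constant in (7) is doubly exponential in the load. The convergence theorem is therefore useful under grid refinement on a fixed physical time interval, and it does not give long-time convergence. Theorem 1.3 bounds the layer by the load, but does not show that the coupled problem exists for all time. No numerical experiments are reported here.

The derivation in Sec. 3.1 and Sec. 3.2 mainly uses that $V$ is a Laurent polynomial in $z$. It is natural to ask whether the construction and its error analysis extend to the Toda lattice and to integrable discretizations of the sine-Gordon and Korteweg–de Vries equations.

## Appendix A. Proof of Lemma 3.3

Fix $z$, let $\dot Y=VY$, and put $r=u-\bar\omega v/2$. By (16), $|\gamma|\le C\sigma$ in the annulus. Therefore
$$u-v/z=r+O(\sigma|v|),\qquad u-\bar zv=r+O(\sigma|v|).$$
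It follows that
$$\frac d{dt}|Y|^2=-2\gamma|Y_1|^2+2(1+\kappa)\operatorname{Re}(ir\bar Y_1Y_2)+O\big(\sigma|v||Y_1||Y_2|+|u||v||Y|^2\big).$$
Next,
$$\frac d{dt}(v\bar Y_1Y_2)=(\dot v-i\bar\omega v)\bar Y_1Y_2+O\big((|u|^2+|v|^2)|Y|^2\big),$$
and $\dot v-i\bar\omega v=2ir+(\dot v-2iu)$.

We have $Y^*SY=|Y|^2-2\chi\operatorname{Re}(v\bar Y_1Y_2)$ and $2(1+\kappa)=4\chi$. The terms containing $r$ thus cancel, leaving
$$\frac d{dt}Y^*SY\le-2\gamma|Y_1|^2+C\sigma|v||Y_1||Y_2|+C\ell|Y|^2.$$
The middle term is at most $\frac14\sigma^2|Y_1|^2+C|v|^2|Y|^2$. If $\gamma\ge\sigma^2/8$, the damping term absorbs $\frac14\sigma^2|Y_1|^2$. In general, use $|\gamma|\le\sigma^2/4$. The value of $Y$ at a given time is arbitrary, so (18) follows. ∎

## Appendix B. Proof of Theorem 1.4

Replacing $\mu$ by $\max(\mu,T^{-1/2})$ at most doubles $1+\mu^2T$, so we assume $\mu\ge T^{-1/2}$. Write
$$\rho=(3/4)^R,\qquad\alpha=\tfrac1{14},\qquad\delta=\tilde v-v,\qquad\eta=c_0K^{-2}T^{-3/2}.$$
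Here $K\ge e^{\Lambda+1}$ is the constant in (19), and $c_0\le1$ is a small absolute constant. The constant in (7) is chosen last.

We work on any initial time interval on which the truncated layer exists and $|\delta|\le\eta$. Let $\Psi=(A,B)^{\mathsf T}$ be given by Lemma 3.1, and let $\Phi=(\tilde A,\tilde B)^{\mathsf T}$ be given by Lemma 3.2.

**Step 1: $\Psi$ is close to $e_2$ away from $\pm1$.** We claim that
$$|\Psi-e_2|\le CK(\mu/\sigma)^\alpha\quad\text{on }\Gamma.\tag{22}$$
By (19) and the maximum principle, $|\Psi|\le K$ in the lens bounded by $\Gamma'$.

For $-1<z<1$, write $\Psi^{(n)}=(A^{(n)},B^{(n)})^{\mathsf T}$. The relation $\Psi^{(n)}=L_n\Psi^{(n+1)}$ gives
$$A^{(n)}=\sum_{m\ge n}z^{m-n}q_mB^{(m+1)},\qquad B^{(n)}-1=\kappa z\sum_{m\ge n}\bar q_mA^{(m+1)}.$$
Let $B_*=\sup_n|B^{(n)}|<\infty$ and $\zeta=\mu/(1-|z|)$. The inequalities of Cauchy–Schwarz and Young give $|A|\le B_*\zeta^{1/2}$ and $|B^{(n)}-1|\le B_*\zeta$.

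If $\zeta\le\frac12$, then $B_*\le2$. Otherwise we use $|\Psi|\le K$. Since $1-|z|\ge e^{-|x|}$, both cases give
$$|\Psi-e_2|\le CK(\mu e^{|x|})^{1/2}\quad\text{on the line }y=0.$$

The function $\log|\Psi-e_2|$ is subharmonic and at most $\log2K$ in the strip $0<y<\frac{7\pi}8$. Seen from $x+\frac{3\pi}4i$, the line $y=0$ has harmonic measure $\frac17$, and this measure has a bounded first moment about $x$. Hence $|\Psi-e_2|\le CK(\mu e^{|x|})^{1/14}$ on $y=\frac{3\pi}4$.

In the strip $-\frac{3\pi}8<y<0$, the same argument gives the exponent $\frac16$ on $y=-\frac\pi4$. Together with the bound $2K$, this implies the estimate with exponent $\frac1{14}$ there too. Finally, $e^{|x|}\le C/\sigma$ on $\Gamma$, which proves (22).

**Step 2: little reaches the far end of the layer.** Let $H$ solve $\dot H=\tilde VH$ with $H|_{t=0}=e_2$. It is holomorphic for $z\ne0$. Expand $H/b_N=\sum_{n\in\mathbb Z}g_nz^n$ in $|z|\ge1$. Computing the coefficients on $\Sigma$, we obtain from (17) and (19) that
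$$|g_0|+|g_1|\le CK\rho.$$

The sum over $n\ge1$ is entire. So $H_-=\sum_{n\le0}g_nz^n$ extends holomorphically to the Riemann sphere minus $0$ and the points $\beta_l$. Comparing coefficients gives
$$\dot H_-=\tilde VH_--z\tilde V_+g_0+\tilde V_-g_1.$$
Subtract this from (21). The difference $D=\Phi/b_N-H_-$ vanishes at $t=0$ and satisfies
$$\dot D=\tilde VD-z\tilde V_+D(\infty)-\tilde V_-g_1.$$

Let $\mathcal E=\int_\Gamma D^*SD\,d\nu$, with $S$ formed from the exact output $v$. By (18) and (20),
$$\dot{\mathcal E}\le C(\ell+1/T)\mathcal E+C|g_1|\mathcal E^{1/2}.$$
Enlarging the constants in $K$ if necessary, we obtain $\mathcal E^{1/2}\le CK^2T\rho$. The value $D(\infty)$ is the mean of $D$ over $\Gamma$, and $U_N=D(\infty)+g_0$. Therefore
$$|U_N|\le CK^2T\rho.\tag{23}$$

**Step 3: $\Phi$ is close to $e_2$ away from $\pm1$.** By (13) and (15),
$$\frac d{dt}(\Phi-\Psi)=\tilde V(\Phi-\Psi)+(\tilde V-V)\Psi-zb_N\tilde V_+U_N.$$
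On $\Gamma$ we have $|b_N|=1$, so (19) and (23) give
$$|\Phi-\Psi|\le CKT(K\eta+K^2T\rho)\le T^{-1/2}.$$
The last inequality holds if $c_0$ is small and the constant in (7) is large. Since $T^{-1/2}\le\mu^\alpha$ and $\sigma$ is bounded on $\Gamma$, the estimate (22) holds for $\Phi$ as well. Also $|\Phi|\le2K$ on $\Gamma$.

**Step 4: the feedback.** The Wronskian $W=\tilde AB-A\tilde B$ is holomorphic on and inside $\Gamma$. It vanishes at $t=0$, and $W|_{z=0}=\delta$. Differentiating with (13) and (15) gives
$$\dot W=i(\omega+\vartheta)W-\frac{i\delta}z+\mathcal R,\qquad\vartheta=\kappa(\bar uv-u\bar{\tilde v}),$$
where
$$\mathcal R=-\frac{i\delta}z(B\tilde B-1)-i\kappa z\bar\delta A\tilde A-2i\kappa\operatorname{Re}(u\bar\delta)A\tilde B-zb_N\det(\tilde V_+U_N,\Psi).$$
The function $\vartheta$ does not depend on $z$, and $\exp\int|\vartheta|\,dt\le e^{\Lambda+1}\le K$. By Steps 1–3,
$$|\mathcal R|\le CK^2(\mu/\sigma)^\alpha|\delta|+CK^3T\rho\quad\text{on }\Gamma.$$

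We recover $\delta$ with a weight that vanishes at $\pm1$:
$$\delta(t)=\frac1{2\pi i}\oint_\Gamma(z^{-1}-z)\,W(t,z)\,dz.$$
Insert Duhamel's formula for $W$. The source $-i\delta/z$ contributes nothing, because
$$\oint_\Gamma(z^{-2}-1)e^{i\omega\tau}dz=-\oint_\Gamma e^{i\omega\tau}d\omega=0.$$
On $\Gamma$ we have $|e^{i\omega\tau}|=e^{-\sigma^2\tau/4}$, and $\sigma$ is comparable to the distance from $\{\pm1\}$. Hence
$$\int_\Gamma\sigma^{1-\alpha}e^{-\sigma^2\tau/4}|dz|\le C\tau^{-1+\alpha/2}.$$
We arrive at
$$|\delta(t)|\le CK^4T^2\rho+CK^3\mu^\alpha\int_0^t(t-t')^{-1+\alpha/2}|\delta(t')|\,dt'.$$

Multiply by $e^{-\lambda t}$ and take the supremum over $t$. The integral term then carries the factor $CK^3\mu^\alpha\lambda^{-\alpha/2}$. This is at most $\frac12$ for $\lambda=C_1K^{84}\mu^2$, with $C_1$ a large absolute constant. Therefore
$$|\delta|\le CK^4T^2e^{\lambda T}\rho.\tag{24}$$

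**Step 5: continuation.** We have $\lambda T\le Ce^{C\Lambda}\mu^2T$. If the constant in (7) is large enough, the right side of (24) is thus at most $\frac12\eta E\le\min(\frac12\eta,E)$. So $|\delta|$ never reaches $\eta$.

While $\tilde v$ is bounded, (4a) is a linear system for $U$ with bounded coefficients, and it cannot blow up. The solution therefore extends to all of $I$, with $|\delta|\le E$. ∎

## Appendix C. Proofs of Theorem 1.5 and Corollary 1.6

*Proof of Theorem 1.5.* Extend $\tilde q$ to a sequence $q^*$ on $\mathbb Z$, using the exact exterior solutions whose inputs are the two end values of $\tilde q$. Together with the two layers, $q^*$ solves a locally Lipschitz differential equation in $\ell^2$.

Consider an initial time interval on which this solution exists and $\|q^*-q\|_{\ell^2}\le\varepsilon$. There $|q_n^*|\le2a\le\frac12$, and $\sum|q_n^*|^2\le2\mu+2\varepsilon^2$. By (2), $\ell$ is a Lipschitz function of the three field values nearest to the interface. Since $\varepsilon\le1/T$, the loads of $q^*$ are at most $\Lambda+C$.

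Theorem 1.4 therefore applies at both ends, with a bound $E$ of the form (7) in which $C$ is enlarged. It shows that $q^*$ solves (8) up to a force of size at most $2E$ at each end site.

The linear part of (8) is skew-adjoint on $\ell^2$. The rest has Lipschitz constant at most $Ca^2$ on sequences bounded by $2a$. Gronwall's inequality gives
$$\|q^*-q\|_{\ell^2}\le CTe^{Ca^2T}E\le\varepsilon/2,$$
by the hypothesis on $R$. So the bound $\varepsilon$ is never reached. All unknowns stay bounded, and the solution extends to $[0,T]$. ∎

*Proof of Corollary 1.6.* Here constants may depend on $\|\psi_0\|_{H^1}$ and $s_0$. Norms are those of $\ell^2$ unless marked, and $(\nabla q)_n=q_{n+1}-q_n$. Initially, $\|q\|^2\le Ch$ and $\|\nabla q\|^2\le Ch^3$.

Direct differentiation shows that (2) conserves
$$\mathcal M=-\kappa\sum_n\log(1-\kappa|q_n|^2)\qquad\text{and}\qquad\mathcal H=2\mathcal M-2\operatorname{Re}\sum_nq_n\bar q_{n+1}.$$
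For small $h$, the first gives global existence and $\|q\|^2\le Ch$. The second has the form $\mathcal H=\|\nabla q\|^2+O(\|q\|_{\ell^4}^4)$.

Since $\|q\|_{\ell^\infty}^2\le2\|q\|\|\nabla q\|$, we have $\|q\|_{\ell^4}^4\le Ch^{3/2}\|\nabla q\|$. It follows that $\|\nabla q\|^2\le Ch^3$ and $\|q\|_{\ell^\infty}\le Ch$ for all time. We may thus take $\mu=Ch$ and $a=Ch$, and then $\mu^2T+a^2T\le C$.

It remains to bound the load. By (2), $|\dot v-2iu|\le|q_2-q_0|+Ch^3$. We use the local smoothing argument of [18]. For a solution $\phi$ of the linear part of (2),
$$\phi_2(t)-\phi_0(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{2it\cos k}\,2ie^{ik}\sin k\;\hat\phi(0,k)\,dk.$$
On each half of the range, change variables to $2\cos k$ and apply Plancherel's theorem in $t$. This gives
$$\int_{\mathbb R}|\phi_2-\phi_0|^2dt\le C\int_{-\pi}^{\pi}|\sin k|\,|\hat\phi(0,k)|^2dk\le C\|\phi(0)\|\,\|\nabla\phi(0)\|.$$

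The cubic term $\mathcal N$ of (2) satisfies $\|\mathcal N\|\le Ch^{5/2}$ and $\|\nabla\mathcal N\|\le Ch^{7/2}$. Duhamel's formula and Minkowski's inequality yield
$$\|q_2-q_0\|_{L^2(0,T)}\le Ch+CTh^3\le Ch.$$
Hence $\Lambda\le CTh^2+CT^{1/2}h\le C$. The same bound holds at the left end.

Apply Theorem 1.5 with tolerance $\varepsilon h^3$, which is at most $\min(a,1/T)$ for small $h$. It suffices to take $R=O(\log\frac1{h\varepsilon})$, and $2J+1=O(\log\frac1h)$. ∎
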